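\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Log}{Log}

\title{Gleason's problem on singular Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Gleason's problem for $H^\infty$, by bounded linear operators, on every bounded domain in $\C^n$ defined by finitely many monomial inequalities. The exponents may be irrational and the faces need not meet transversally. The method also applies to all bounded Reinhardt domains in $\C^2$, and settles the cases left open by Lemmers and Wiegerinck. For $n\geq3$ the norm of the operators can be forced to grow linearly with the number of faces. With countably many faces we obtain a bounded complete pseudoconvex Reinhardt domain in $\C^3$ on which no bounded linear solution exists.
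\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $n\geq 2$ and let $\Omega\subset\C^n$ be a bounded domain. We write $H^\infty(\Omega)$ for the algebra of bounded holomorphic functions on $\Omega$, and $A(\Omega)$ for the subalgebra of those which extend continuously to $\overline\Omega$. \emph{Gleason's problem} asks whether, in these algebras, the ideal of functions vanishing at a point $p\in\Omega$ is generated by $z_1-p_1,\dots,z_n-p_n$. The answer for $H^\infty(\Omega)$ is affirmative if there are \emph{division operators} at $p$, by which we mean bounded linear operators $T_1,\dots,T_n$ on $H^\infty(\Omega)$ such that
\begin{equation}\label{eq-division}
f=f(p)+\sum_{j=1}^n (z_j-p_j)\,T_jf\qquad\text{for all } f\in H^\infty(\Omega).
\end{equation}

Put $\Log z=(\log\abs{z_1},\dots,\log\abs{z_n})$. The \emph{logarithmic image} of a Reinhardt domain $\Omega$ is the open set $\Log(\Omega\cap(\C^*)^n)\subset\R^n$. Borrowing a name from \cite{NP}, we call a bounded Reinhardt domain a \emph{monomial polyhedron} if its logarithmic image is an intersection of finitely many open half-spaces. Off the coordinate hyperplanes, it is then given by finitely many inequalities
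\[
\abs{z_1}^{a_1}\cdots\abs{z_n}^{a_n}<c,\qquad a\in\R^n,\quad c>0 .
\]

\begin{thm}\label{thm-main}
Let $\Omega\subset\C^n$ be a bounded Reinhardt domain, and suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega$ is a monomial polyhedron, or
\item $n=2$.
\end{enumerate}
Then there are division operators at every point of $\Omega$. If the logarithmic image of $\Omega$ is convex, they can be chosen to map $A(\Omega)$ into itself.
\end{thm}

The theorem does not extend to all Reinhardt domains in $\C^3$, nor even to those defined by countably many monomial inequalities. For $M\in\{1,2,\dots,\infty\}$, let $\cA_M\subset\Z^3$ consist of the vectors
\[
(1,\,m^2,\,(m+1)^2),\qquad m\in\Z,\quad 1\leq m\leq M,
\]
together with all permutations of their entries. Define
\begin{equation}\label{eq-omegaM}
\Omega_M=\text{the interior of }\left\{z\in\C^3: \max_j\abs{z_j}\leq e,\ \ \abs{z^\alpha}\leq1\text{ for all }\alpha\in\cA_M\right\}.
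\end{equation}
This is a bounded complete Reinhardt domain containing the unit polydisc $\D^3$. Its logarithmic image is convex, so it is pseudoconvex. For finite $M$ it is a monomial polyhedron.

\begin{thm}\label{thm-negative}
If $T_1,T_2,T_3$ are division operators at the origin of $\Omega_M$, then $\max_j\norm{T_j}\geq M/15$. In particular, $\Omega_\infty$ has no division operators at the origin.
\end{thm}

\subsection{Gleason's problem and Reinhardt domains}
The problem was raised in \cite{Gleason}. Leibenzon solved it on convex domains with $C^2$ boundary (see \cite{Henkin}). It was then solved on strictly pseudoconvex domains (\cite{Henkin,KN,Ovrelid}), and on pseudoconvex domains in $\C^2$ whose boundary is real analytic or of finite type (\cite{FO,Noell}). Some hypothesis on the domain is necessary, since Backlund and F\"allstr\"om \cite{BF98} found a counterexample which is an $H^\infty$-domain of holomorphy.

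The work closest to ours concerns Reinhardt domains in $\C^2$. Backlund and F\"allstr\"om \cite{BF97} treated $A(\Omega)$ for bounded pseudoconvex Reinhardt domains which contain the origin and have $C^2$ boundary. Lemmers and Wiegerinck \cite{LW01} obtained the result for both algebras on every bounded Reinhardt domain with $C^2$ boundary. In \cite{LW02} they went on to domains with a singular boundary point at the origin. They solved the problem for $H^\infty$ on the Hartogs triangle and related domains, and on domains which near the origin have the form
\begin{equation}\label{eq-cusp}
\left\{a\abs{z_2}<\abs{z_1}^{\gamma}<b\abs{z_2}\right\}
\end{equation}
with $\gamma$ \emph{rational}, and which are rounded off by a strictly pseudoconvex boundary. Their proof decomposes a function under a finite group of rotations that depends on the numerator and denominator of $\gamma$. In \cite[Section~10]{LW02} they leave open the case of irrational $\gamma$, along with a second type of cusp in $\C^2$.

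Part (b) of Theorem~\ref{thm-main} settles these cases and removes all assumptions on the boundary. Part (a) gives the corresponding result in every dimension, for polyhedral singularities of any kind. One general approach to Gleason's problem goes through bounded solutions of the $\overline\partial$-equation (see \cite{KN,Clos}). However, the classical uniform estimates on piecewise smooth domains, such as those of \cite{RS}, require transversal faces. We make no use of the $\overline\partial$-equation.

\subsection{Ingredients in the proofs}
Theorem~\ref{thm-main} rests on a splitting result, Proposition~\ref{prop-split}. A bounded holomorphic function on a suitable slab $\Omega\cap\{r<\abs{z_j}<R\}$ is the sum of one on $\Omega\cap\{\abs{z_j}<R\}$ and one on $\Omega\cap\{\abs{z_j}>r\}$. Given this, the usual Cousin patching reduces \eqref{eq-division}, one coordinate at a time, to a product of discs and annuli.

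The Laurent decomposition in the variable $z_j$ does not in general preserve boundedness. We therefore begin by writing the function as a sum of pieces, one for each vertex of a cross-section of the logarithmic image (Section~\ref{sec-vertex}). This step is an analytic analogue of Brion's decomposition of a polyhedron into its vertex cones \cite{Brion}. Each piece is then split along the orbits $\zeta\mapsto(z_1e^{\zeta v_1},\dots,z_ne^{\zeta v_n})$, where $v\in\R^n$ is tangent to the path traced by the vertex as the cross-section moves. These orbits need not be closed, so rationality plays no role. When the path is curved, the estimate has a logarithmic singularity at the point of tangency, which we remove by averaging over that point.

For Theorem~\ref{thm-negative} we average the operators over the torus, a device familiar from \cite{Rudin}. This produces three measures on $\T^3$. An argument modelled on Wiener's theorem on atoms shows that each of them gives little mass to the torsion subgroup, although their sum gives it mass close to $1$.

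\subsection{Two examples}
Let $\gamma>1$ be any real number. In $\C^2$, Theorem~\ref{thm-main} applies to the intersection of the cusp \eqref{eq-cusp} with a ball centered at the origin. In $\C^3$ it applies to
\[
\left\{\abs{z_3}^\gamma<\abs{z_1}<\abs{z_3},\quad \abs{z_3}^\gamma<\abs{z_2}<\abs{z_3}\right\},
\]
whose logarithmic image is a cone over a square. This domain has a cusp at the origin. Moreover, its four faces meet along the unit torus, which has real codimension three, so they are not transversal.

\section{Notation}\label{sec-notation}

\subsection{Norms on tori}
For a Laurent polynomial $g=\sum g_\alpha z^\alpha$, a point $x\in\R^n$ and a set $E\subset\R^n$, put
\[
\norm{g}_x=\max\{\abs{g(z)}:\Log z=x\},\qquad \norm{g}_E=\sup_{x\in E}\norm{g}_x .
\]
The \emph{exponents} of $g$ are the $\alpha\in\Z^n$ with $g_\alpha\neq0$. The function $x\mapsto\norm{g}_x$ is continuous, and it is logarithmically convex by the three lines theorem. A convex function which is bounded above on $[0,\infty)$ is nonincreasing there. Hence, for $r\in\R^n$,
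\begin{equation}\label{eq-recession}
\norm{g}_{x+r}\leq\norm{g}_x\qquad\text{if $\alpha\cdot r\leq0$ for every exponent $\alpha$ of $g$.}
\end{equation}
By Cauchy's inequality $\abs{g_\alpha}e^{\alpha\cdot x}\leq\norm{g}_x$, the condition on the exponents holds whenever $\norm{g}_x$ is bounded along some ray with direction $r$.

\subsection{Multipliers}
A function $m:\Z^n\to[0,1]$ acts on Laurent series by
\[
m[g]=\sum_\alpha m(\alpha)g_\alpha z^\alpha .
\]
It will be enough to estimate such operators on Laurent polynomials.

\begin{lem}\label{lem-fejer}
Let $D_1\subset D_2$ be Reinhardt domains with logarithmic images $G_1\subset G_2$. If $\norm{m[g]}_{G_2}\leq C\norm{g}_{G_1}$ for all Laurent polynomials $g$, then $h\mapsto m[h]$ maps $H^\infty(D_1)$ into $H^\infty(D_2)$ with norm at most $C$.
\end{lem}

\begin{proof}
The Fej\'er means $\sigma_kh$ of $h\in H^\infty(D_1)$ are Laurent polynomials. They are averages of rotations of $h$, so $\norm{\sigma_kh}_{G_1}\leq\norm{h}_\infty$. By Montel's theorem, a subsequence of $m[\sigma_kh]$ converges on $D_2\cap(\C^*)^n$. The limit is bounded by $C\norm{h}_\infty$ and has Laurent series $m[h]$. It extends to $D_2$ by Riemann's theorem on removable singularities.
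\end{proof}

All our multipliers are built from the function $\chi(t)=\min(1,\max(0,t))$. For $v\in\R^n$, $N\in\R$ and $\delta>0$, set
\[
\chi_{v,N}(\alpha)=\chi(\alpha\cdot v-N),\qquad \ell(\delta)=2+\log^+(1/\delta).
\]

\begin{lem}\label{lem-cut}
For every Laurent polynomial $g$, every $x\in\R^n$ and every $\delta>0$,
\begin{align}
\norm{\chi_{v,N}[g]}_x&\leq \ell(\delta)\,e^{-N\delta}\norm{g}_{x+\delta v},\label{eq-cut1}\\
\norm{(1-\chi_{v,N})[g]}_x&\leq \ell(\delta)\,e^{(N+1)\delta}\norm{g}_{x-\delta v}.\label{eq-cut2}
\end{align}
\end{lem}

\begin{proof}
The Fourier transform of $\chi(t)e^{-\delta t}$ is
\[
k(\xi)=\frac{1-e^{-\zeta}}{\zeta^2},\qquad \zeta=\delta+i\xi .
\]
Since $\abs{k(\xi)}\leq\min(\abs{\zeta}^{-1},2\abs{\zeta}^{-2})$, we have
\[
\int_\R\abs{k}\leq 2\log(1+2/\delta)+4\leq2\pi\ell(\delta).
\]
Fourier inversion, applied to each monomial, gives
\[
\chi_{v,N}[g](z)=\frac{e^{-N\delta}}{2\pi}\int_\R k(\xi)\,e^{-iN\xi}\,g\bigl(z_1e^{(\delta+i\xi)v_1},\dots,z_ne^{(\delta+i\xi)v_n}\bigr)\,d\xi ,
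\]
and \eqref{eq-cut1} follows. From $1-\chi(t)=\chi(1-t)$ we get $1-\chi_{v,N}=\chi_{-v,-N-1}$, so \eqref{eq-cut2} is a special case of \eqref{eq-cut1}.
\end{proof}

\section{Decomposition at the vertices of a polyhedron}\label{sec-vertex}

\subsection{Polyhedra with given normals}
Let $\cN$ be a finite set of vectors spanning $\R^d$. For $c\in\R^{\cN}$ put
\[
P(c)=\{y\in\R^d:\nu\cdot y\leq c_\nu\text{ for all }\nu\in\cN\},\qquad R=P(0).
\]
We use the following standard facts (see \cite[Chapters~7 and~8]{Schrijver}). The cone $R$ is finitely generated. If $P(c)$ is nonempty, it is the sum of $R$ and the convex hull of its vertices. Each vertex solves $d$ linearly independent equations $\nu\cdot y=c_\nu$.

Fix $c^0$ such that $P(c^0)\neq\emptyset$. Let $u_1,\dots,u_k$ be the vertices of $P(c^0)$, and let
\[
\cN_i=\{\nu\in\cN:\nu\cdot u_i=c^0_\nu\}.
\]
Each $\cN_i$ spans $\R^d$. For $s\geq0$ we enlarge $P(c)$ by relaxing the inequalities which are not active at $u_i$:
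\begin{equation}\label{eq-Q}
Q_i(c,s)=\{y:\ \nu\cdot y\leq c_\nu\text{ for }\nu\in\cN_i,\quad \nu\cdot y\leq c_\nu+s\text{ for }\nu\in\cN\setminus\cN_i\}.
\end{equation}
In this section constants depend only on $\cN$ and $c^0$.

\begin{lem}\label{lem-geometry}
There are $\eta,\delta,C>0$ with the following property. If $\abs{c-c^0}\leq\eta$, $s\geq0$ and $y\in Q_i(c,s)$, then
\begin{equation}\label{eq-rep}
y=b+\sum_{l\neq i}\theta_l(u_l-u_i)+r,
\end{equation}
where $r\in R$, $\theta_l\geq0$, $\sum_l\theta_l\leq C(1+s)$, and
\begin{equation}\label{eq-box}
b+\sum_{l\neq i}\vartheta_l(u_l-u_i)\in P(c)\qquad\text{whenever all }\vartheta_l\in[0,\delta].
\end{equation}
\end{lem}

\begin{proof}
Assume $\eta\leq1$. The vertices of $Q_i(c,s)$ have norm $O(1+s)$. Therefore $y=\tilde y+r'$ with $r'\in R$, $\tilde y\in Q_i(c,s)$ and $\abs{\tilde y}=O(1+s)$.

The point $\tilde y$ lies in the polyhedron $W=\{y:\nu\cdot y\leq c_\nu\text{ for }\nu\in\cN_i\}$. A vertex of $W$ solves $d$ independent equations $\nu\cdot y=c_\nu$ with $\nu\in\cN_i$, and $u_i$ solves the same equations with $c^0$ in place of $c$. So the vertices of $W$ lie within $O(\eta)$ of $u_i$. It follows that $\tilde y=b+\gamma$, where $b\in W$, $\abs{b-u_i}=O(\eta)$, and $\gamma$ belongs to the cone
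\[
\Gamma_i=\{\gamma:\nu\cdot\gamma\leq0\text{ for }\nu\in\cN_i\}.
\]
This is the cone generated by $P(c^0)-u_i$. It is therefore generated by the vectors $u_l-u_i$ together with a finite set of generators of $R$. By Carath\'eodory's theorem, $\gamma$ is a nonnegative combination of linearly independent vectors from this finite list. The coefficients are then $O(\abs\gamma)=O(1+s)$, which gives \eqref{eq-rep}.

The points in \eqref{eq-box} lie in $W$, because $b\in W$ and $u_l-u_i\in\Gamma_i$. They are also within $O(\eta+\delta)$ of $u_i$, and $\nu\cdot u_i<c^0_\nu$ for $\nu\notin\cN_i$. Hence they lie in $P(c)$ once $\eta$ and $\delta$ are small enough.
\end{proof}

\subsection{The decomposition}

\begin{prop}\label{prop-vertex}
There are multipliers $m_1,\dots,m_k:\Z^d\to[0,1]$ with $\sum_im_i=1$, and constants $\eta,C_0>0$, such that
\begin{equation}\label{eq-vertex}
\norm{m_i[g]}_{Q_i(c,s)}\leq C_0\,e^{C_0s}\norm{g}_{P(c)}
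\end{equation}
for all Laurent polynomials $g$ in $d$ variables, all $s\geq0$, and all $c$ with $\abs{c-c^0}\leq\eta$.
\end{prop}

\begin{proof}
Take $\eta$ and $\delta$ from Lemma~\ref{lem-geometry}. For $w\in\R^d$ put $\rho_w=1-\chi_{w,0}$. We first show that
\begin{equation}\label{eq-onefactor}
\norm{\rho_w[g]}_{x+\theta w}\leq C e^{\theta}\max\left(\norm{g}_x,\norm{g}_{x+\delta w}\right)\qquad\text{for }x\in\R^d,\ \theta\geq0 .
\end{equation}
For $\theta=0$, the left side is at most $\norm{g}_x+\ell(\delta)\norm{g}_{x+\delta w}$ by \eqref{eq-cut1}. For $\theta\geq1$ it is at most $2e^\theta\norm{g}_x$ by \eqref{eq-cut2}. The range $0<\theta<1$ follows from these two cases by convexity.

Now define
\[
\psi_i=\prod_{l\neq i}\rho_{u_l-u_i}.
\]
Suppose that $\norm{g}_{P(c)}<\infty$, and write $y\in Q_i(c,s)$ as in \eqref{eq-rep}. The set $P(c)$ contains the ray from $b$ with direction $r$. Thus $\alpha\cdot r\leq0$ for all exponents of $g$, and hence for all exponents of $\psi_i[g]$. By \eqref{eq-recession}, $\norm{\psi_i[g]}_y\leq\norm{\psi_i[g]}_{y-r}$. Applying \eqref{eq-onefactor} to each factor of $\psi_i$ in turn, we obtain
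\[
\norm{\psi_i[g]}_{y-r}\leq C^{k-1}e^{\sum_l\theta_l}\max_{\vartheta_l\in\{0,\delta\}}\norm{g}_{b+\sum_l\vartheta_l(u_l-u_i)} .
\]
Together with Lemma~\ref{lem-geometry}, this proves \eqref{eq-vertex} with $\psi_i$ in place of $m_i$. Since $Q_i(c,0)=P(c)$, each $\psi_i$ is in particular bounded for the norm $\norm{\cdot}_{P(c)}$, uniformly in $c$. Consequently the multipliers
\[
m_i=\psi_i\prod_{l<i}(1-\psi_l)
\]
also satisfy \eqref{eq-vertex}, with a larger constant.

Their sum is $1-\prod_l(1-\psi_l)$. Given $\alpha$, choose $i$ maximizing $\alpha\cdot u_i$. Then $\psi_i(\alpha)=1$, so the product vanishes at $\alpha$. Hence $\sum_im_i=1$.
\end{proof}

\section{Splitting of bounded functions across a slab}\label{sec-split}

\subsection{Definitions}
Fix $j\in\{1,\dots,n\}$. We write points of $\R^n$ as $x=(t,y)$, where $t=x_j$ and $y\in\R^{n-1}$ collects the other coordinates.

\begin{defn}\label{def-admissible}
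Let $\Omega$ be a bounded Reinhardt domain with logarithmic image $G$, and let the open interval $I$ be the projection of $G$ to the $t$-axis. We say that $\Omega$ is \emph{$j$-admissible} if
\[
G=\{(t,y): t\in I,\ \ \nu\cdot y<\varphi_\nu(t)\text{ for all }\nu\in\cN\},
\]
where $\cN\subset\R^{n-1}\setminus\{0\}$ is finite and each $\varphi_\nu:I\to\R$ is concave.
\end{defn}

Since $\Omega$ is bounded, $G$ contains no line, and so $\cN$ spans $\R^{n-1}$. For $t\in I$, the closure of the cross-section of $G$ at $t$ is $P(\varphi(t))$, where $\varphi=(\varphi_\nu)_{\nu\in\cN}$.

A monomial polyhedron is $j$-admissible for every $j$. The same is true of a bounded Reinhardt domain in $\C^2$ with convex logarithmic image. Indeed, its cross-sections are intervals whose upper end is a finite concave function of $t$, and whose lower end is either a finite convex function or identically $-\infty$. One then takes $\cN=\{1,-1\}$ or $\cN=\{1\}$.

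For a compact interval $J=[t_-,t_+]\subset I$ with $t_-<t_+$, put
\[
\Omega^-_J=\Omega\cap\{\abs{z_j}<e^{t_+}\},\qquad
\Omega^+_J=\Omega\cap\{\abs{z_j}>e^{t_-}\},\qquad
\Omega_J=\Omega_J^-\cap\Omega_J^+ .
\]

\subsection{The splitting}

\begin{prop}\label{prop-split}
Let $\Omega$ be $j$-admissible. Every nonempty open subinterval of $I$ contains a compact interval $J$ for which there are bounded linear operators
\[
S_J^\pm:H^\infty(\Omega_J)\to H^\infty(\Omega_J^\pm)\qquad\text{with}\qquad h=S_J^-h+S_J^+h\ \text{ on }\Omega_J .
\]
Moreover, $S_J^\pm$ maps $A(\Omega_J)$ into $A(\Omega_J^\pm)$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $J$.} For $\mathcal S\subset\cN$, let $Z_{\mathcal S}$ be the set of $t\in I$ for which the linear system $\nu\cdot y=\varphi_\nu(t)$, $\nu\in\mathcal S$, has a solution $y$. This set is closed in $I$, so its boundary is nowhere dense. Choose $t_0$ in the given subinterval which lies on the boundary of no $Z_{\mathcal S}$.

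Apply Proposition~\ref{prop-vertex} with $d=n-1$ and $c^0=\varphi(t_0)$, to obtain $\cN_i$, $m_i$, $\eta$ and $C_0$. The point $t_0$ belongs to each $Z_{\cN_i}$, and hence to its interior. We can therefore choose a compact interval $J=[t_-,t_+]$ around $t_0$, contained in the given subinterval and in the interior of each $Z_{\cN_i}$, on which $\abs{\varphi-c^0}\leq\eta$.

Let $\varphi'_\nu$ denote the right derivative, which is bounded and measurable on $J$. For $t$ near $J$, the vector $(\varphi_\nu(t))_{\nu\in\cN_i}$ lies in the range of the injective linear map $y\mapsto(\nu\cdot y)_{\nu\in\cN_i}$. The same is then true of its right derivative. So there is a bounded measurable function $\tau_i:J\to\R^{n-1}$ such that
\begin{equation}\label{eq-tau}
\nu\cdot\tau_i(a)=\varphi_\nu'(a)\qquad\text{for }\nu\in\cN_i,\ a\in J .
\end{equation}
Let $L$ be an upper bound for $\abs{\varphi'_\nu(a)-\nu\cdot\tau_i(a)}$ over all $i$, all $\nu\in\cN$ and all $a\in J$. Put
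\[
v_i(a)=(1,\tau_i(a)),\qquad N=C_0L+1,\qquad \chi_{i,a}=\chi_{v_i(a),N}.
\]
We regard $m_i$ as a multiplier on $\Z^n$ which does not depend on $\alpha_j$, and define
\begin{equation}\label{eq-m}
m(\alpha)=\sum_{i}m_i(\alpha)\,\frac1{\abs J}\int_J\chi_{i,a}(\alpha)\,da .
\end{equation}
The operators will be $S_J^-h=m[h]$ and $S_J^+h=(1-m)[h]$. Note that $1-m$ is given by \eqref{eq-m} with $1-\chi_{i,a}$ in place of $\chi_{i,a}$.

\smallskip
\emph{Step 2: estimates.} Let $h$ be a Laurent polynomial with $\abs h\leq1$ on $\Omega_J\cap(\C^*)^n$, and let $h_i=m_i[h]$. For $a\in J$, apply \eqref{eq-vertex} with $c=\varphi(a)$, for each fixed $z_j$ of modulus $e^a$. This gives
\begin{equation}\label{eq-hi}
\norm{h_i}_{(a,y)}\leq C_0e^{C_0s}\qquad\text{for }a\in J,\ y\in Q_i(\varphi(a),s).
\end{equation}
Now let $x=(t,y)\in G$ and $a\in J$. We move $x$ in the direction $v_i(a)$ to the point
\[
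x+(a-t)v_i(a)=(a,y^*),\qquad y^*=y+(a-t)\tau_i(a).
\]
By concavity, $\varphi_\nu(t)\leq\varphi_\nu(a)+(t-a)\varphi_\nu'(a)$. Therefore
\[
\nu\cdot y^*\leq\varphi_\nu(a)+(t-a)\bigl(\varphi'_\nu(a)-\nu\cdot\tau_i(a)\bigr)\qquad\text{for all }\nu\in\cN .
\]
In view of \eqref{eq-tau}, this shows that $y^*\in Q_i(\varphi(a),L\abs{t-a})$. So by \eqref{eq-hi},
\begin{equation}\label{eq-moved}
\norm{h_i}_{x+(a-t)v_i(a)}\leq C_0\,e^{(N-1)\abs{t-a}} .
\end{equation}

If $t<a$, we combine \eqref{eq-moved} with \eqref{eq-cut1} for $\delta=a-t$, and find that
\begin{equation}\label{eq-left}
\norm{\chi_{i,a}[h_i]}_x\leq C_0\,\ell(a-t)\,e^{t-a}.
\end{equation}
If $t>a$, we use \eqref{eq-cut2} with $\delta=t-a$. Since $I$ is bounded above, so is $t-a$, and we get
\begin{equation}\label{eq-right}
\norm{(1-\chi_{i,a})[h_i]}_x\leq C_0\,\ell(t-a)\,e^{2N(t-a)}\leq C\,\ell(t-a).
\end{equation}
Here and below, $C$ is independent of $h$, $x$ and $a$.

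If $t\in J$, then also $\norm{h_i}_x\leq C_0$, by \eqref{eq-hi} with $s=0$. The functions in \eqref{eq-left} and \eqref{eq-right} add up to $h_i$. So for $t\in J$ and $a\neq t$, both have norm at most $C\ell(\abs{t-a})$ at $x$. Altogether, for $a\in J\setminus\{t\}$,
\[
\norm{\chi_{i,a}[h_i]}_x\leq C\ell(\abs{t-a})\ \text{ if }t\leq t_+,\qquad
\norm{(1-\chi_{i,a})[h_i]}_x\leq C\ell(\abs{t-a})\ \text{ if }t\geq t_- .
\]
For every real $t$ we have $\int_J\ell(\abs{t-a})\,da\leq2\abs J+2$. Integrating in $a$ and summing over $i$, we conclude that
\[
\norm{m[h]}_x\leq C\ \text{ if }t\leq t_+,\qquad \norm{(1-m)[h]}_x\leq C\ \text{ if }t\geq t_- .
\]
By Lemma~\ref{lem-fejer}, the operators $S_J^\pm$ are bounded. From \eqref{eq-left} we also get
\begin{equation}\label{eq-decay}
\norm{m[h]}_x\leq Ce^{t}\qquad\text{if }t<t_- .
\end{equation}

\smallskip
\emph{Step 3: continuity up to the boundary.} If $h\in A(\Omega_J)$, its Fej\'er means converge to it uniformly. Each term of its Laurent series is an integral of rotations of $h$, and so lies in $A(\Omega_J)$. It is thus enough to treat a monomial $h=z^\alpha\in A(\Omega_J)$, for which $S_J^\pm h$ is a multiple of $z^\alpha$. We must show that $S^\pm_Jh$ has a limit at each $q\in\overline{\Omega_J^\pm}$ along the dense subset $\Omega_J^\pm\cap(\C^*)^n$.

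The case $q_j=0$ occurs only for $S_J^-$, and then the limit is $0$ by \eqref{eq-decay}. Let $q_j\neq0$. If $\alpha_l=0$ for every $l$ with $q_l=0$, the limit obviously exists. Otherwise, fix $l$ with $q_l=0$ and $\alpha_l\neq0$.

Let $z^{(k)}\to q$ in $\Omega\cap(\C^*)^n$, and put $x^{(k)}=\Log z^{(k)}$. Choose $x^*\in G$ with $t_-<x^*_j<t_+$. The set $G$ is convex and the sequence $x^{(k)}_j$ is bounded. Hence, for a small fixed $\lambda>0$, the points
\[
w^{(k)}=\exp\bigl(\lambda x^{(k)}+(1-\lambda)x^*\bigr)
\]
lie in $\Omega_J$, the exponential being taken coordinatewise. They converge to a point $q'$ with $q'_l=0$. A rotation of the $l$-th coordinate preserves $\Omega_J$ and fixes $q'$, but can be chosen to change the sign of $z^\alpha$. So the limit of $z^\alpha$ at $q'$ from within $\Omega_J$, which exists by assumption, is $0$. This means that $\alpha\cdot x^{(k)}\to-\infty$. Therefore $S_J^\pm h(z^{(k)})\to0$.
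\end{proof}

\section{The lower bound for division operators on \texorpdfstring{$\Omega_M$}{Omega M}}\label{sec-negative}

In this section we prove Theorem~\ref{thm-negative}. Let $T_1,T_2,T_3$ be division operators at the origin of $\Omega_M$, and put $B=\max_j\norm{T_j}$. The closure of the logarithmic image of $\Omega_M$ is
\[
K=\{x\in\R^3:\ \max_jx_j\leq1,\ \ \alpha\cdot x\leq0\text{ for all }\alpha\in\cA_M\}.
\]
Let $\Lambda=\{k\alpha: k=1,2,\dots,\ \alpha\in\cA_M\}$. For $\beta\in\Lambda$, let $\lambda_j(\beta)$ be the Taylor coefficient of $z^\beta$ in the function $z_jT_j(z^\beta)$. By \eqref{eq-division},
\begin{equation}\label{eq-sumone}
\lambda_1(\beta)+\lambda_2(\beta)+\lambda_3(\beta)=1 .
\end{equation}
We write $\alpha^m=(1,m^2,(m+1)^2)$.

\subsection{Two lemmas}

\begin{lem}\label{lem-small}
For integers $1\leq m\leq M$ and $k\geq1$ we have $\abs{\lambda_1(k\alpha^m)}\leq Be^{-m-1}$.
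\end{lem}

\begin{proof}
Let $x=(-m-1,\,-1-1/m,\,1)$. Every $\alpha\in\cA_M$ consists of the squares of three integers with sum zero, so it has the form $(b_1^2,b_2^2,(b_1+b_2)^2)$. For such a vector,
\[
m\,\alpha\cdot x=-m(m+1)b_1^2-(m+1)b_2^2+m(b_1+b_2)^2=-(mb_1-b_2)^2 .
\]
Hence $x\in K$ and $\alpha^m\cdot x=0$.

Put $\beta=k\alpha^m$. Since $\abs{z^\beta}\leq1$ on $\Omega_M$, we have $\abs{T_1(z^\beta)}\leq B$. The number $\lambda_1(\beta)$ is the coefficient of $z^\beta/z_1$ in this function. Cauchy's inequality holds on the logarithmic image, and so by continuity at $x$. It gives $\abs{\lambda_1(\beta)}e^{\beta\cdot x-x_1}\leq B$, which is the assertion.
\end{proof}

\begin{lem}\label{lem-measure}
There are complex measures $\mu_1,\mu_2,\mu_3$ on $\T^3$, of total variation at most $B$, such that $\lambda_j(\beta)=\int\omega^\beta\,d\mu_j(\omega)$ for all $\beta\in\Lambda$.
\end{lem}

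\begin{proof}
Let $g=\sum g_\beta z^\beta$ be a polynomial with exponents in $\Lambda$. Since $\beta\cdot x\leq0$ for $\beta\in\Lambda$ and $x\in K$, we see from \eqref{eq-recession} that $\sup_{\Omega_M}\abs g\leq\max_{\T^3}\abs g$.

For $\omega\in\T^3$ put $g^\omega(z)=g(\overline{\omega_1}z_1,\overline{\omega_2}z_2,\overline{\omega_3}z_3)$, and let $d\omega$ be normalized Haar measure. For $0<r<1$ we have $r\omega\in\Omega_M$, and by the linearity of $T_j$,
\[
\int_{\T^3}\omega_j\,(T_jg^\omega)(r\omega)\,d\omega=\sum_\beta g_\beta\,\lambda_j(\beta)\,r^{\beta_1+\beta_2+\beta_3-1}.
\]
Letting $r\to1$, we obtain $\abs{\sum_\beta g_\beta\lambda_j(\beta)}\leq B\max_{\T^3}\abs g$. The Hahn--Banach and Riesz representation theorems now provide $\mu_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-negative}}
Let $Q$ be the torsion subgroup of $\T^3$, and let
\[
H_m=\{\omega\in\T^3:\omega^{\alpha^m}\text{ is a root of unity}\}\supset Q .
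\]
As $N\to\infty$, the averages $N^{-1}\sum_{k=1}^N\omega^{k\,q!\,\alpha^m}$ converge boundedly to the indicator function of $\{\omega^{q!\,\alpha^m}=1\}$. These sets increase to $H_m$ as $q\to\infty$. So by Lemma~\ref{lem-measure},
\[
\mu_j(H_m)=\lim_{q\to\infty}\lim_{N\to\infty}\frac1N\sum_{k=1}^N\lambda_j(k\,q!\,\alpha^m)\qquad\text{for }m\leq M .
\]
From \eqref{eq-sumone} and Lemma~\ref{lem-small} we get
\begin{equation}\label{eq-Hm}
\sum_{j=1}^3\mu_j(H_m)=1,\qquad \abs{\mu_1(H_m)}\leq Be^{-m-1}.
\end{equation}

The vector $\alpha^m$ is the image of $(1,m,m^2)$ under a fixed invertible linear map. Thus any three of these vectors are linearly independent, and generate a subgroup of finite index in $\Z^3$. It follows that a point lying in three of the sets $H_m$ belongs to $Q$. In other words, the sets $H_m\setminus Q$ cover each point at most twice. For every positive integer $M'\leq M$ we therefore have
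\begin{equation}\label{eq-overlap}
\sum_{m=1}^{M'}\abs{\mu_j(H_m)-\mu_j(Q)}\leq2B,\qquad j=1,2,3 .
\end{equation}
Combining \eqref{eq-Hm} and \eqref{eq-overlap}, we find that
\[
M'\Bigl|1-\sum_{j=1}^3\mu_j(Q)\Bigr|\leq6B,\qquad M'\abs{\mu_1(Q)}\leq 2B+B\sum_{m\geq1}e^{-m-1}\leq3B .
\]
The set $\cA_M$ is invariant under permutations of the coordinates. Repeating the proof of the second inequality with the entries of $\alpha^m$ permuted, we get $M'\abs{\mu_j(Q)}\leq3B$ for $j=2,3$ as well. Hence $M'\leq6B+9B=15B$, and Theorem~\ref{thm-negative} follows.\qed

\section{Existence of division operators}\label{sec-positive}

We say that a bounded domain $D$ is \emph{good at} $p\in D$ if it has division operators at $p$ which map $A(D)$ into itself. Below we use that $A(D)$ is the set of uniformly continuous holomorphic functions on $D$. By a \emph{ring} we mean an open disc or annulus in $\C$ centered at $0$.

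\subsection{Products of rings}

\begin{lem}\label{lem-product}
A product of bounded rings is good at each of its points $p$.
\end{lem}

\begin{proof}
The operators
\[
T_jf(z)=\frac{f(z_1,\dots,z_j,p_{j+1},\dots,p_n)-f(z_1,\dots,z_{j-1},p_j,\dots,p_n)}{z_j-p_j}
\]
satisfy \eqref{eq-division}. Choose $\varepsilon>0$ so that the closed disc of radius $3\varepsilon$ about $p_j$ lies in the $j$-th ring. Where $\abs{z_j-p_j}>\varepsilon$, the function $T_jf$ is bounded by $2\norm f_\infty/\varepsilon$, and it is uniformly continuous if $f$ is. Cauchy's formula on the circle $\abs{z_j-p_j}=3\varepsilon$ gives boundedness and uniform continuity where $\abs{z_j-p_j}<2\varepsilon$.
\end{proof}

\subsection{Localization in one coordinate}

\begin{prop}\label{prop-local}
Let $\Omega$ be $j$-admissible, let $p\in\Omega$, and let $U$ be a ring containing $p_j$. There is a ring $V$ with $p_j\in V\subset U$ such that, if $\Omega'=\Omega\cap\{z_j\in V\}$ is good at $p$, then so is $\Omega$.
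\end{prop}

\begin{proof}
Suppose first that $p_j\neq0$, so that $\log\abs{p_j}\in I$. By Proposition~\ref{prop-split} we can choose splitting intervals $J_1$ to the left and $J_2$ to the right of $\log\abs{p_j}$. We take them so close to this point that the ring
\[
V=\{\zeta\in\C:\min J_1<\log\abs\zeta<\max J_2\}
\]
lies in $U$. The three open sets $\Omega^-_{J_1}$, $\Omega'$ and $\Omega^+_{J_2}$ cover $\Omega$, and any two sufficiently close points of $\Omega$ lie together in one of them. On the first and the third, $\abs{z_j-p_j}$ is bounded below.

For $g\in H^\infty(\Omega')$, the function $h=g/(z_j-p_j)$ is bounded on $\Omega_{J_1}$ and on $\Omega_{J_2}$. Write $h_1^\pm=S_{J_1}^\pm h$ and $h_2^\pm=S^\pm_{J_2}h$. Put $Fg=h_1^++h_2^-$ on $\Omega'$, and define
\[
Eg=\begin{cases}
(z_j-p_j)(h_1^--h_2^-)&\text{on }\Omega^-_{J_1},\\
g-(z_j-p_j)\,Fg&\text{on }\Omega',\\
(z_j-p_j)(h_2^+-h_1^+)&\text{on }\Omega^+_{J_2}.
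\end{cases}
\]
These formulas agree on the overlaps $\Omega_{J_1}$ and $\Omega_{J_2}$, where $h=h_1^-+h_1^+$ and $h=h_2^-+h_2^+$ respectively. So we have bounded linear operators
\[
E:H^\infty(\Omega')\to H^\infty(\Omega),\qquad F:H^\infty(\Omega')\to H^\infty(\Omega'),
\]
and both preserve uniform continuity.

If $p_j=0$, then $I$ is unbounded below. We choose only $J_2$, so far to the left that the disc $V=\{\abs\zeta<e^{\max J_2}\}$ lies in $U$. We then define $E$ and $F$ in the same way, with $h_1^\pm=0$ and with the set $\Omega^-_{J_1}$ omitted.

Now let $T_1',\dots,T_n'$ be division operators for $\Omega'$ at $p$ which preserve $A(\Omega')$. For $f\in H^\infty(\Omega)$ put $g_l=T_l'(f|_{\Omega'})$, and define
\[
T_lf=Eg_l\quad(l\neq j),\qquad
T_jf=\frac{f-f(p)-\sum_{l\neq j}(z_l-p_l)\,T_lf}{z_j-p_j}.
\]
On $\Omega'$ the last expression equals
\[
g_j+\sum_{l\neq j}(z_l-p_l)\,Fg_l ,
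\]
and on the other sets of the cover its denominator is bounded below. Hence $T_jf$ is holomorphic on $\Omega$, is bounded by a constant times $\norm f_\infty$, and is uniformly continuous if $f$ is. The identity \eqref{eq-division} holds by construction.
\end{proof}

\section{Conclusion}

\subsection{End of the proof of Theorem~\ref{thm-main}}
Assume first that the logarithmic image of $\Omega$ is convex, as it always is in case (a). Let $p\in\Omega$. Since $\Omega$ is open and Reinhardt, it contains a product of rings $U_1\times\dots\times U_n$ which contains $p$.

Intersecting $\Omega$ with sets $\{z_j\in V_j\}$, where $V_j$ is a ring containing $p_j$, only adds linear inequalities to its logarithmic image. The result is again a Reinhardt domain with convex logarithmic image satisfying (a) or (b). It is thus admissible for every index. We may therefore apply Proposition~\ref{prop-local} for $j=1,\dots,n$ in succession. We obtain rings $V_j\subset U_j$ such that $\Omega$ is good at $p$ provided that
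\[
\Omega\cap(V_1\times\dots\times V_n)=V_1\times\dots\times V_n
\]
is good at $p$. This holds by Lemma~\ref{lem-product}.

Finally, let $\Omega$ be any bounded Reinhardt domain in $\C^2$. Every holomorphic function on $\Omega$ extends to the envelope of holomorphy $\widehat\Omega$, which is a Reinhardt domain in $\C^2$ with convex logarithmic image (see \cite[Chapter~1]{JP}). The extension takes no new values. So $\widehat\Omega$ is bounded, and restriction is an isometric isomorphism of $H^\infty(\widehat\Omega)$ onto $H^\infty(\Omega)$. Division operators for $\widehat\Omega$ therefore give division operators for $\Omega$.\qed

\subsection{Comments and questions}
For $n>3$, the domain $\Omega_\infty\times\D^{n-3}$ has no division operators at the origin either. To see this, apply such operators to functions of the first three variables, and set the other variables equal to zero. Thus division operators exist at all points of all bounded Reinhardt domains in $\C^n$, $n\geq2$, exactly when $n=2$.

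Theorem~\ref{thm-negative} also shows that Gleason's problem on $\Omega_\infty$ has a negative answer for vector-valued functions. Let $X=H^\infty(\Omega_\infty)^*$, and let $\delta_z\in X$ be evaluation at $z$. Then $\Phi(z)=\delta_z-\delta_0$ is a bounded holomorphic map into $X$ which vanishes at $0$. If $\Phi=\sum z_j\Phi_j$ with $\Phi_j:\Omega_\infty\to X$ bounded and holomorphic, then $T_jf(z)=\Phi_j(z)(f)$ would define division operators.

Our results do not decide the scalar problem on $\Omega_\infty$ when the coefficients may depend nonlinearly on $f$, because Lemma~\ref{lem-measure} uses linearity. We leave open whether, for $n\geq3$, there is a bounded Reinhardt domain in $\C^n$ on which the coordinate functions fail to generate the ideal of a point in $H^\infty$.

\end{document}
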